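\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsfonts, amsthm, mathrsfs, mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\wsat}{wsat}
\DeclareMathOperator{\df}{def}

\title{Weak saturation of nearly spanning\\ complete multipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent For a graph $F$, the $F$-bootstrap percolation on $K_n$ is the process in which an edge turns active as soon as it is the only inactive edge in some copy of $F$. The least number of initially active edges from which all of $K_n$ is activated is the weak saturation number $\wsat(n, F)$. We study this number when $F$ is a complete multipartite graph whose order is close to $n$. We prove that
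$0\leqslant\wsat(s+t+j, K_{s,t})-\binom{s+t-1}{2}\leqslant\binom{j+2}{2}$
for all $s, t\geqslant1$ and $j\geqslant0$, and that both bounds are attained for every $j$. This determines the second-order term of $\wsat(s+t+j, K_{s,t})$ whenever $j=o(s+t)$, a problem left open by Akhmejanova, Vorobyev and Zhukovskii. In the same range, it confirms for $K_{s,s}$ their conjecture that their construction is essentially optimal. We also find the exact weak saturation number for a large family of complete multipartite graphs.\\

\noindent {\bf AMS Mathematics Subject Classification\,(2020):} 05C35, 05D40.
\end{abstract}

\section{Introduction}

Graph bootstrap percolation goes back to a paper of Bollob\'as \cite{bol} from 1968, where it appears as weak saturation. Its present name is due to Balogh, Bollob\'as and Morris \cite{bal}. The basic extremal question is how few edges suffice to activate a whole graph. Good initial sets can often be written down directly, whereas most of the known sharp lower bounds come from linear algebra.

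Graphs in this paper are finite and simple. We write $V(G)$ and $E(G)$ for the sets of vertices and edges of a graph $G$, and $N(u)$ for the set of neighbors of a vertex $u$. The complete graph of order $n$ is $K_n$, and the complete multipartite graph with nonempty parts of sizes $a_1, \ldots, a_k$ is $K_{a_1, \ldots, a_k}$. For a graph $F$, the $F$-{\sl bootstrap percolation process} on $K_n$ starts from a set $E_0\subseteq E(K_n)$ of active edges and continues by the rule
$$E_i=E_{i-1}\cup\Big\{e \, \Big| \, E(F')\setminus E_{i-1}=\{e\} \text{ for some copy $F'$ of $F$ in $K_n$}\Big\}.$$
We call $E_0$ a {\sl percolating set} if every edge of $K_n$ lies in some $E_i$. The {\sl weak saturation number} $\wsat(n, F)$ is the least size of a percolating set. Some authors also require that $E_0$ contains no copy of $F$, but a smallest percolating set always has this property.

The weak saturation numbers of complete graphs were found by Lov\'asz \cite{lov}. For $s\geqslant2$, Kalai \cite{kal} proved that
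\begin{equation}\label{kalai}
\wsat(n, K_{s,s})=(s-1)\left(n+1-\frac{s}{2}\right)
\end{equation}
if $n\geqslant4s-4$. Kronenberg, Martins and Morrison \cite{kmm} extended \eqref{kalai} to $n\geqslant3s-3$, estimated $\wsat(n, K_{s,t})$ for large $n$, and asked for the value of $\wsat(n, K_{a_1, \ldots, a_k})$. Miralaei, Mohammadian and Tayfeh-Rezaie \cite{mmt} determined $\wsat(n, K_{2,t})$ and $\wsat(s+t, K_{s,t})$.

The behavior of $\wsat(n, K_{s,t})$ is quite different when $n$ is close to $s+t$, since then almost all edges have to be active at the start. The quantity of interest is the second-order term
$$\Delta(s, t, j)=\binom{s+t+j}{2}-\wsat(s+t+j, K_{s,t}).$$
It was studied by Akhmejanova, Vorobyev and Zhukovskii \cite{avz}. For $3\leqslant s\leqslant t$, they found $\Delta(s, t, 1)$ up to an error of at most $1$, and they proved that $\Delta(s, t, 2)\leqslant4(s+t)-1$ and
$$\Delta(s, t, j)\leqslant\frac{19}{12}(j+1)(s+t-1) \quad \text{ if } \, 3\leqslant j\leqslant\frac{2(s+t)-5}{3}.$$
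The last bound comes from a theorem of Bernshteyn and Kostochka \cite{bk} on graphs with no $(j+2)$-connected subgraph. Examples of Mader \cite{mad} show that this property alone cannot give a bound below $\frac{3j+2}{2}(s+t-1)$ in general. In the other direction, a construction in \cite{avz} shows that
\begin{equation}\label{avzcon}
\Delta(s, s, j)\geqslant(j+1)(2s-2)-1 \quad \text{ if } \, 2\leqslant j<s-2.
\end{equation}
The authors of \cite{avz} conjectured that their construction is essentially optimal. They left the asymptotics of $\Delta(s, t, j)$ open for each $j\geqslant2$, even when $s=t$, and they suggested that linear algebra is inefficient in this range.

In this paper, we use a polynomial method to prove that
$$(j+1)(s+t-2)\leqslant\Delta(s, t, j)\leqslant(j+1)(s+t-2)+\binom{j+2}{2}$$
for all $s, t\geqslant1$ and $j\geqslant0$. This gives $\wsat(s+t+j, K_{s,t})$ up to an additive constant for every fixed $j$, and it gives the asymptotics of $\Delta(s, t, j)$ whenever $j=o(s+t)$. We obtain a similar estimate for every complete $k$-partite graph $F$ of order $v$. Moreover, we show that
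$$\wsat(v+j, F)=\binom{v-1}{2}+(k-2)(j+1)$$
if $k\geqslant3$, one part of $F$ is large and the sizes of the other parts have greatest common divisor $1$.

\section{Polynomial method}\label{poly}

Hambardzumyan, Hatami and Qian \cite{ham} bounded the weak saturation number of the star $K_{1, r+1}$ from below by coloring the edges properly with real numbers. Their bound is the dimension of the space of edge functions which, around each vertex, are polynomials of degree less than $r$ in the color. Bidgoli, Mohammadian and Tayfeh-Rezaie \cite{bmt} made this method sharp on $K_n$ by attaching a number $\gamma_x$ to each vertex $x$ and giving the color $\gamma_x\gamma_y$ to the edge $xy$. Their space has dimension $\binom{r+1}{2}$. After multiplication by $\gamma_x-\gamma_y$, its elements are the antisymmetric polynomials in $\gamma_x$ and $\gamma_y$ of degree at most $r$ in each variable.

Our starting point is that this space satisfies a linear relation on every complete bipartite graph of order $r+2$, and not just on stars. To handle more than two parts, we enlarge it by functions of the kind used by Kalai \cite{kal} for complete graphs.

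In this section, we fix integers $n\geqslant v\geqslant k\geqslant2$, put $V=V(K_n)$, and choose distinct real numbers $\gamma_x$ for $x\in V$. A function $\psi : V\times V\longrightarrow\mathbb{R}$ is {\sl skew} if $\psi(x, y)=-\psi(y, x)$ for all $x, y\in V$. It {\sl vanishes} on an edge $xy$ if $\psi(x, y)=0$. Two functions $f, g\in\mathbb{R}^V$ give the skew function
$$(f\wedge g)(x, y)=f(x)g(y)-f(y)g(x).$$

\begin{definition}\label{defW}
Let $\mathscr{P}\subseteq\mathbb{R}^V$ be the space of all functions $x\longmapsto P(\gamma_x)$, where $P$ is a real polynomial of degree at most $v-2$. For a subspace $\mathscr{A}$ of $\mathscr{P}$, let $W(\mathscr{A})$ be the vector space spanned by the functions $f\wedge g$ such that
\begin{itemize}
\item[{\rm (i)}] $f, g\in\mathscr{P}$, or
\item[{\rm (ii)}] $f\in\mathscr{A}$ and $g\in\mathbb{R}^V$.
\end{itemize}
\end{definition}

The first lemma is the standard link between weak saturation and linear algebra, see \cite{bbmr, kal}.

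\begin{lemma}\label{lin}
Let $F$ be a graph and let $W$ be a vector space of skew functions. Suppose that whenever an element of $W$ vanishes on all edges but one of a copy of $F$ in $K_n$, it also vanishes on the remaining edge. Then $\wsat(n, F)\geqslant\dim W$.
\end{lemma}

\begin{proof}
Let $E_0$ be a percolating set. If $\psi\in W$ vanishes on $E_0$, then it vanishes on each $E_i$ by induction, and so $\psi=0$. Thus $|E_0|$ linear equations on $W$ have only the trivial solution, which gives $|E_0|\geqslant\dim W$.
\end{proof}

\begin{lemma}\label{dim}
For any subspace $\mathscr{A}$ of $\mathscr{P}$,
$$\dim W(\mathscr{A})=\binom{v-1}{2}+(n-v+1)\dim\mathscr{A}.$$
\end{lemma}

\begin{proof}
Put $d=\dim\mathscr{A}$. Since $n\geqslant v$, we have $\dim\mathscr{P}=v-1$. Take a basis $f_1, \ldots, f_n$ of $\mathbb{R}^V$ whose first $d$ members span $\mathscr{A}$ and whose first $v-1$ members span $\mathscr{P}$. The $n^2$ products $f_p(x)f_q(y)$ are linearly independent, and hence so are the functions $f_p\wedge f_q$ with $p<q$. The space $W(\mathscr{A})$ is spanned by those with $q\leqslant v-1$ together with those with $p\leqslant d$ and $q\geqslant v$. There are $\binom{v-1}{2}$ functions of the first type and $d(n-v+1)$ of the second type.
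\end{proof}

Let $X$ be a $v$-element subset of $V$ and let $(X_1, \ldots, X_k)$ be an ordered partition of $X$ into nonempty sets. For $x\in X$ and $f\in\mathbb{R}^V$, we set
$$\mu(x)=\prod_{y\in X\setminus\{x\}}\frac{1}{\gamma_x-\gamma_y} \quad \text{ and } \quad L_i(f)=\sum_{x\in X_i}\mu(x)f(x),$$
and we put $L=L_1+\cdots+L_k$. By the Lagrange interpolation formula, $L(f)$ is the coefficient of degree $v-1$ in the unique polynomial of degree at most $v-1$ which takes the value $f(x)$ at $\gamma_x$ for each $x\in X$. Therefore,
\begin{equation}\label{lagrange}
L(f)=0 \quad \text{ for all } f\in\mathscr{P}.
\end{equation}

\begin{lemma}\label{generic}
There is a subspace $\mathscr{A}$ of $\mathscr{P}$ of dimension $k-2$ with the following property. For every choice of $X$ and $(X_1, \ldots, X_k)$ as above, there are real numbers $c_1, \ldots, c_k$ with $c_1=1$ and $c_2=0$ such that $c_1L_1+\cdots+c_kL_k$ is identically zero on $\mathscr{A}$.
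\end{lemma}

\begin{proof}
If $k=2$, then we take $\mathscr{A}=\{0\}$. Let $k\geqslant3$. For a fixed choice of $(X_1, \ldots, X_k)$, the determinant
$$\det\big(L_i(f_\ell)\big)_{3\leqslant i, \ell\leqslant k}$$
is a polynomial function of $(f_3, \ldots, f_k)\in\mathscr{P}^{k-2}$. The set $X_3\cup\cdots\cup X_k$ has at most $v-2$ elements, so the values of a function in $\mathscr{P}$ can be prescribed freely on it. As $\mu$ is nowhere zero, the matrix can be made equal to the identity. Hence the determinant is a nonzero polynomial.

There are finitely many choices of $(X_1, \ldots, X_k)$, so we may select $f_3, \ldots, f_k$ for which none of these determinants is zero. In particular, $f_3, \ldots, f_k$ are linearly independent. Let $\mathscr{A}$ be their span. For each $(X_1, \ldots, X_k)$, the system
$$\sum_{i=3}^kc_iL_i(f_\ell)=-L_1(f_\ell), \qquad \ell=3, \ldots, k,$$
has an invertible matrix, and its solution gives the required numbers.
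\end{proof}

\begin{theorem}\label{lower}
Let $F$ be a complete $k$-partite graph of order $v$, where $k\geqslant2$, and let $n\geqslant v$. Then
$$\wsat(n, F)\geqslant\binom{v-1}{2}+(k-2)(n-v+1).$$
\end{theorem}

\begin{proof}
Take $\mathscr{A}$ from Lemma \ref{generic}. By Lemma \ref{dim}, it is enough to show that $W(\mathscr{A})$ satisfies the hypothesis of Lemma \ref{lin}. Consider a copy of $F$ in $K_n$ with vertex set $X$ and an edge $uw$ of this copy. Number its parts $X_1, \ldots, X_k$ so that $u\in X_1$ and $w\in X_2$. Let $c_1, \ldots, c_k$ be given by Lemma \ref{generic} and put $M=c_1L_1+\cdots+c_kL_k$. For a skew function $\psi$, define
$$\Lambda(\psi)=\sum_{i=1}^k \, \sum_{x\in X_i} \, \sum_{y\in X}c_i\,\mu(x)\mu(y)\psi(x, y).$$
For all $f, g\in\mathbb{R}^V$, we have
$$\Lambda(f\wedge g)=M(f)L(g)-L(f)M(g).$$
If $f, g\in\mathscr{P}$, then $L(f)=L(g)=0$ by \eqref{lagrange}. If $f\in\mathscr{A}$, then $L(f)=M(f)=0$. Thus $\Lambda$ is identically zero on $W(\mathscr{A})$.

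On the other hand, $\psi(x, x)=0$ and $\psi(y, x)=-\psi(x, y)$. So the terms of $\Lambda(\psi)$ with $x$ and $y$ in the same part add up to zero, and the remaining terms combine in pairs. It follows that
\begin{equation}\label{relation}
\sum_{1\leqslant i<\ell\leqslant k}(c_i-c_\ell)\sum_{x\in X_i} \, \sum_{y\in X_\ell}\mu(x)\mu(y)\psi(x, y)=0
\end{equation}
for every $\psi\in W(\mathscr{A})$. Only the edges of the given copy of $F$ occur in \eqref{relation}, and the coefficient of $\psi(u, w)$ is $\mu(u)\mu(w)\neq0$. Hence $\psi$ vanishes on $uw$ if it vanishes on all other edges of the copy.
\end{proof}

For $k=v$, Theorem \ref{lower} is the lower bound of Lov\'asz \cite{lov}. For $k=2$, the relation \eqref{relation} can be viewed as a case of the Cayley--Bacharach theorem \cite{egh}, applied to the intersection points of two families of lines tangent to a conic. Through the duality between exterior powers and hyperconnectivity \cite{bdg}, it is also related to the familiar fact that a framework in $\mathbb{R}^{j+1}$ can be bent along a separating set of $j$ vertices.

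\section{Complete bipartite graphs}\label{bip}

We now turn to upper bounds. As in \cite{avz, mmt}, it is convenient to work with the graph of inactive edges. From now on, $F=K_{a_1, \ldots, a_k}$ has order $v$, and we write
$$n=v+j \quad \text{ and } \quad m=j+1,$$
where $j\geqslant0$. We extend the terminology of \cite{avz} to any number of parts.

\begin{definition}
Let $H$ be a graph of order $n$. An edge $e$ of $H$ may be {\sl erased} using pairwise disjoint sets $X_1, \ldots, X_k\subseteq V(H)$ if $|X_i|=a_i$ for all $i$ and $e$ is the only edge of $H$ joining two different sets among $X_1, \ldots, X_k$. We say that $H$ is $F$-{\sl erasable} if all its edges may be erased one after another. The {\sl deficiency} of $H$ is
$$\df(H)=\binom{m}{2}+m(v-1)-|E(H)|.$$
\end{definition}

A graph of order $n$ is $F$-erasable if and only if the edges of its complement form a percolating set. Since $\binom{n}{2}=\binom{v-1}{2}+\binom{m}{2}+m(v-1)$, we get
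\begin{equation}\label{defi}
\wsat(n, F)=\binom{v-1}{2}+\min\Big\{\df(H) \, \Big| \, \text{$H$ is $F$-erasable of order $n$}\Big\}.
\end{equation}

Recall that a graph is $m$-{\sl degenerate} if its vertices can be ordered so that each of them has at most $m$ earlier neighbors. Deleting edges preserves this property. If such a graph has an edge, then its last nonisolated vertex has degree at most $m$. For integers $\ell, q\geqslant0$, let $B(\ell, q)$ be the graph on $\{1, \ldots, \ell\}$ in which two distinct vertices are adjacent if they differ by at most $q$. It is $q$-degenerate and
\begin{equation}\label{band}
\big|E\big(B(\ell, q)\big)\big|=\sum_{i=1}^\ell\min\{i-1, q\}\geqslant q\ell-\binom{q+1}{2}.
\end{equation}
In the rest of this section, $F=K_{s,t}$ with $1\leqslant s\leqslant t$.

\begin{lemma}\label{peel}
Every $m$-degenerate graph of order $s+t+j$ with at least $s-1$ isolated vertices is $K_{s,t}$-erasable.
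\end{lemma}

\begin{proof}
Both assumptions survive the deletion of an edge, so it suffices to erase one edge. Let $u$ be a nonisolated vertex of degree at most $m$ and let $w\in N(u)$. Let $X_1$ consist of $u$ and $s-1$ isolated vertices. The set $N(u)\setminus\{w\}$ has at most $j$ elements. Hence there is a $t$-element set $X_2$ which contains $w$ and avoids both $X_1$ and $N(u)\setminus\{w\}$. The edge $uw$ may be erased using $X_1$ and $X_2$.
\end{proof}

For $r=1$, the next construction is a variant of those in \cite{avz, kmm}.

\begin{lemma}\label{upper}
Let $r$ be a positive integer with $r(s-1)\leqslant t$ and let $m_1, \ldots, m_r$ be positive integers whose sum is $j+1$. Then
$$\wsat(s+t+j, K_{s,t})\leqslant\binom{s+t-1}{2}+\sum_{i=1}^r\binom{m_i+1}{2}.$$
\end{lemma}

\begin{proof}
Split a set $V$ of $s+t+j$ vertices into sets $Q, R, Y_1, \ldots, Y_r$ with $|Q|=m$ and $|Y_i|=s-1$ for all $i$. Then
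$$|R|=s+t-1-r(s-1)\geqslant s-1.$$
Split $Q$ further into sets $Q_1, \ldots, Q_r$ with $|Q_i|=m_i$. Let $H$ be the graph on $V$ consisting of all edges inside $Q$, all edges between $Q$ and $R$ and, for each $i$, all edges between $Q\setminus Q_i$ and $Y_i$ together with a copy of $B(s-1, m_i)$ on $Y_i$. By \eqref{band}, at least $m(s-1)-\binom{m_i+1}{2}$ edges meet $Y_i$. Therefore,
$$\df(H)\leqslant\sum_{i=1}^r\binom{m_i+1}{2}.$$

In view of \eqref{defi}, it remains to show that $H$ is $K_{s,t}$-erasable. For $x\in R$ and $z\in Q_i$, put
$$X_1=Y_i\cup\{x\} \quad \text{ and } \quad X_2=\big(V\setminus(X_1\cup Q)\big)\cup\{z\}.$$
These sets have sizes $s$ and $t$. All neighbors of $x$ are in $Q$, and all neighbors of the vertices of $Y_i$ are in $Y_i\cup(Q\setminus Q_i)$. So $xz$ is the only edge between $X_1$ and $X_2$. In this way we erase all edges between $R$ and $Q$, after which the vertices of $R$ are isolated. List the vertices of $R\cup Q$ first, followed by each $Y_i$ in its natural order. A vertex of $Q$ has fewer than $m$ earlier neighbors and a vertex of $Y_i$ has at most $(m-m_i)+m_i$. Thus the remaining graph is $m$-degenerate, and Lemma \ref{peel} applies.
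\end{proof}

\begin{theorem}\label{main}
Let $s, t, j$ be integers with $1\leqslant s\leqslant t$ and $j\geqslant0$. Then
$$\binom{s+t-1}{2}\leqslant\wsat(s+t+j, K_{s,t})\leqslant\binom{s+t-1}{2}+\binom{j+2}{2}.$$
If $t\geqslant(s-1)(j+1)$, then $\binom{j+2}{2}$ may be replaced by $j+1$.
\end{theorem}

\begin{proof}
The lower bound is the case $k=2$ of Theorem \ref{lower}. The two upper bounds are the cases $r=1$ and $r=j+1$ of Lemma \ref{upper}.
\end{proof}

Each of the three bounds is attained for every $j$. The lower bound is attained when $s=1$, since the graph in the proof of Lemma \ref{upper} then has deficiency $0$. The first upper bound is attained when $s=t=j+3$. Indeed, in this case $n=3s-3$, and the right side of \eqref{kalai} equals $\binom{2s-1}{2}+\binom{s-1}{2}$. The second one is attained when $s=2$ and $t\geqslant j+4$ is even, since then $\wsat(n, K_{2,t})=n-1+\binom{t}{2}$ by \cite{mmt}.

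\begin{cor}\label{second}
For all integers $s, t\geqslant1$ and $j\geqslant0$,
$$(j+1)(s+t-2)\leqslant\Delta(s, t, j)\leqslant(j+1)(s+t-2)+\binom{j+2}{2}.$$
In particular, if $s+t\rightarrow\infty$ and $j=o(s+t)$, then
$$\wsat(s+t+j, K_{s,t})=\binom{s+t+j}{2}-\big(1+o(1)\big)(j+1)(s+t).$$
\end{cor}

\begin{proof}
This follows from Theorem \ref{main} and the identity
\begin{equation*}
\binom{s+t+j}{2}-\binom{s+t-1}{2}=(j+1)(s+t-2)+\binom{j+2}{2}.\qedhere
\end{equation*}
\end{proof}

Thus \eqref{avzcon} is tight up to an additive constant for each fixed $j$, and it is asymptotically tight for $j=o(s)$. We point out that, for $s<t$, the bound coming from the construction is printed in the arXiv version of \cite{avz} as $\Delta(s, t, j)\geqslant j(s+t-2)+2t-3$. By Corollary \ref{second}, this cannot hold when $t-s>\binom{j+2}{2}+1$. The lower bound in Corollary \ref{second} takes its place.

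\section{Complete multipartite graphs}\label{multi}

In this section, we first extend Theorem \ref{main} to any number of parts. We then show that Theorem \ref{lower} gives the exact answer for many graphs with at least three parts.

\begin{theorem}\label{general}
Let $F$ be a complete $k$-partite graph of order $v$, where $k\geqslant2$, and let $j\geqslant0$. Then
$$(k-2)(j+1)\leqslant\wsat(v+j, F)-\binom{v-1}{2}\leqslant(k-1)\binom{j+2}{2}.$$
\end{theorem}

\begin{proof}
The lower bound is Theorem \ref{lower}. For the upper bound, let $F=K_{a_1, \ldots, a_k}$ with $a_1\leqslant\cdots\leqslant a_k$. Split a set of $v+j$ vertices into sets $Q, R, Y_1, \ldots, Y_{k-1}$ with
$$|Q|=m, \quad |R|=a_k, \quad |Y_1|=a_1-1 \quad \text{and} \quad |Y_i|=a_i \, \text{ for } 1<i<k.$$
Let $H$ consist of all edges inside $Q$, all edges between $Q$ and $R$, and a copy of $B(|Y_i|, m)$ on each $Y_i$. By \eqref{band}, we have $\df(H)\leqslant(k-1)\binom{m+1}{2}$. So, by \eqref{defi}, it suffices to show that $H$ is $F$-erasable.

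We first erase each edge $xz$ with $x\in R$ and $z\in Q$, using the sets
$$Y_1\cup\{x\}, \quad Y_2, \ldots, Y_{k-1}, \quad (R\setminus\{x\})\cup\{z\}.$$
Next, we fix $x\in R$ and erase each edge $zz'$ inside $Q$, using the sets
$$Y_1\cup\{z\}, \quad Y_2, \ldots, Y_{k-1}, \quad (R\setminus\{x\})\cup\{z'\}.$$

Finally, we treat $Y_1, \ldots, Y_{k-1}$ in turn. Suppose that all vertices of $Z=Q\cup R\cup Y_1\cup\cdots\cup Y_{i-1}$ are isolated and that $Y_i$ still contains an edge. Choose a nonisolated vertex $u\in Y_i$ of degree at most $m$ and a vertex $w\in N(u)$, and let $J=N(u)\setminus\{w\}$. Set $X_\ell=Y_\ell$ for $i<\ell<k$, place $u$ in $X_i$, and place the vertices of $Y_i\setminus(J\cup\{u\})$ in $X_k$. As $|Y_i|\leqslant a_k$, no set exceeds its prescribed size. All vertices outside $J\cup Z$ have now been placed, and at least $v$ vertices lie outside $J$. Hence the sets $X_1, \ldots, X_k$ can be completed to sizes $a_1, \ldots, a_k$ with vertices of $Z$. The only edge joining two different sets is $uw$, so it may be erased. Repeating this step removes all edges inside $Y_i$.
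\end{proof}

For $j=0$, Theorem \ref{general} leaves two possible values, and the next theorem decides between them. The case $k=2$ is due to Miralaei, Mohammadian and Tayfeh-Rezaie \cite{mmt}, whose use of paths and divisibility we follow.

\begin{theorem}\label{spanning}
Let $k\geqslant2$ and let $F=K_{a_1, \ldots, a_k}$ have order $v$. Then
$$\wsat(v, F)=\binom{v-1}{2}+\begin{cases}
k-2, & \text{if } \gcd(a_1, \ldots, a_k)=1;\\
k-1, & \text{otherwise}.
\end{cases}$$
\end{theorem}

\begin{proof}
Put $g=\gcd(a_1, \ldots, a_k)$. By Theorem \ref{general} and \eqref{defi}, we have to prove that there is an $F$-erasable graph with $v$ vertices and $v-k+1$ edges if and only if $g=1$.

Assume that $g=1$. Let $H$ be the disjoint union of $k-1$ paths of orders $a_1+a_2, a_3, \ldots, a_k$. It has $v-k+1$ edges. Erase an edge which splits the first path into paths of orders $a_1$ and $a_2$. Now every component is a path, and the vertex set is partitioned into sets $X_1, \ldots, X_k$ of sizes $a_1, \ldots, a_k$, each of which is a union of components. Suppose that two components $P$ and $P'$ lie in different sets and that $P$ has more vertices than $P'$. Exchange the vertices of $P'$ with equally many vertices at one end of $P$. Exactly one edge joins two different sets of the new partition. We erase it and return to a situation of the same kind. When no further step is possible, any two components in different sets have the same order. Since $k\geqslant2$, all components then have the same order. This order divides $g$, so no edge is left.

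Conversely, let $H$ be $F$-erasable with $v$ vertices and $v-k+1$ edges. The sets used in each step cover all vertices, so each step increases the number of components by one. Thus $H$ has $k-1$ components. After the first step there are $k$ components, and these must be the $k$ sets used in that step. In particular, $g$ divides the order of every component. This property is preserved by the later steps. To see this, let $x\in X_i$ be an endpoint of the erased edge. Then $X_i$ is the disjoint union of the new component of $x$ and some old components, so $g$ divides the order of the new component. At the end all components are single vertices, and hence $g=1$.
\end{proof}

We now combine $j+1$ copies of the graph from the last proof.

\begin{theorem}\label{exact}
Let $k\geqslant3$, let $j\geqslant0$, and let $F=K_{a_1, \ldots, a_k}$ have order $v$. If $\gcd(a_1, \ldots, a_{k-1})=1$ and $a_k>j(a_1+\cdots+a_{k-1})$, then
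$$\wsat(v+j, F)=\binom{v-1}{2}+(k-2)(j+1).$$
\end{theorem}

\begin{proof}
By Theorem \ref{lower} and \eqref{defi}, it is enough to find an $F$-erasable graph of order $v+j$ and deficiency $(k-2)m$. Put $b=a_1+\cdots+a_{k-1}$. The proof of Theorem \ref{spanning} provides a $K_{a_1, \ldots, a_{k-1}}$-erasable graph $H_0$ with $b$ vertices and $b-k+2$ edges.

Let $V$ be a set of $v+j$ vertices and let $Q\subseteq V$ have size $m$. Since $|V\setminus Q|=b+a_k-1\geqslant mb$, there are pairwise disjoint $b$-element sets $Y_z\subseteq V\setminus Q$, one for each $z\in Q$. Let $H$ consist of all edges inside $Q$ and, for each $z\in Q$, all edges from $z$ to $V\setminus(Q\cup Y_z)$ together with a copy of $H_0$ on $Y_z$. Then
$$|E(H)|=\binom{m}{2}+m(v-1-b)+m(b-k+2),$$
and so $\df(H)=(k-2)m$. We erase the edges of $H$ in three stages.

First, let $z\in Q$. The set $X_k=(V\setminus(Q\cup Y_z))\cup\{z\}$ has size $a_k$, and no edge joins it to $Y_z$. By appending $X_k$ to the $k-1$ sets used in each step of erasing $H_0$, we erase all edges inside $Y_z$. After doing this for every $z\in Q$, each remaining edge meets $Q$.

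Second, consider an edge $xz$ with $z\in Q$ and $x\notin Q$. Then $x\notin Y_z$. Let $U$ consist of $x$ and $b-1$ vertices of $Y_z$. Split $U$ into sets $X_1, \ldots, X_{k-1}$ of sizes $a_1, \ldots, a_{k-1}$, and let $X_k=(V\setminus(Q\cup U))\cup\{z\}$. The only vertex of $Q$ in these sets is $z$, and its only neighbor in $U$ is $x$. So $xz$ may be erased.

Third, once all these edges are gone, the $v-1$ vertices outside $Q$ are isolated. To erase an edge $zz'$ inside $Q$, we place $z$ in $X_1$ and $z'$ in $X_2$, and fill the remaining $v-2$ places with isolated vertices.
\end{proof}

For instance, $\wsat(s+t+1+j, K_{1, s, t})=\binom{s+t}{2}+j+1$ if $t>j(s+1)$, and $\wsat(t+5+j, K_{2, 3, t})=\binom{t+4}{2}+j+1$ if $t>5j$.

\section{Concluding remarks}

Theorem \ref{main} does not give the exact value of $\wsat(s+t+j, K_{s,t})$, and the two bounds in Corollary \ref{second} differ by a constant factor when $j$ is proportional to $s+t$. In the balanced case, we expect that the upper bound of Theorem \ref{main} is the truth, that is,
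$$\wsat(2s+j, K_{s,s})=\binom{2s-1}{2}+\binom{j+2}{2} \quad \text{ for } \, 0\leqslant j\leqslant s-2.$$
This holds for $j=0$ by \cite{mmt}, for $j=1$ by \cite{avz}, and for $j\in\{s-3, s-2\}$ by \eqref{kalai}. We have not been able to prove it in general. For $s\geqslant2$ and $t\geqslant(s-1)(j+1)$, we ask whether $\wsat(s+t+j, K_{s,t})-\binom{s+t-1}{2}$ is always $j$ or $j+1$, as it is for $s=2$. It would also be interesting to find the analogue of Theorem \ref{exact} when $\gcd(a_1, \ldots, a_{k-1})>1$.

\begin{thebibliography}{99}

\bibitem{avz} M. Akhmejanova, I. Vorobyev and M. Zhukovskii, Weak saturation numbers of large complete bipartite graphs, arXiv:2508.19435.

\bibitem{bal} J. Balogh, B. Bollob\'as and R. Morris, Graph bootstrap percolation, {\sl Random Structures Algorithms} 41 (2012), 413--440.

\bibitem{bbmr} J. Balogh, B. Bollob\'as, R. Morris and O. Riordan, Linear algebra and bootstrap percolation, {\sl J. Combin. Theory Ser. A} 119 (2012), 1328--1335.

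\bibitem{bk} A. Bernshteyn and A. Kostochka, On the number of edges in a graph with no $(k+1)$-connected subgraphs, {\sl Discrete Math.} 339 (2016), 682--688.

\bibitem{bmt} M.R. Bidgoli, A. Mohammadian and B. Tayfeh-Rezaie, Percolating sets in bootstrap percolation on the Hamming graphs, arXiv:1905.01942.

\bibitem{bol} B. Bollob\'as, Weakly $k$-saturated graphs, in: {\sl Beitr\"age zur Graphentheorie (Kolloquium, Manebach, 1967)}, Teubner, Leipzig, 1968, 25--31.

\bibitem{bdg} J. Brakensiek, M. Dhar, J. Gao, S. Gopi and M. Larson, Rigidity matroids and linear algebraic matroids with applications to matrix completion and tensor codes, arXiv:2405.00778.

\bibitem{egh} D. Eisenbud, M. Green and J. Harris, Cayley--Bacharach theorems and conjectures, {\sl Bull. Amer. Math. Soc.} 33 (1996), 295--324.

\bibitem{ham} L. Hambardzumyan, H. Hatami and Y. Qian, Lower bounds for graph bootstrap percolation via properties of polynomials, {\sl J. Combin. Theory Ser. A} 174 (2020), 105253.

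\bibitem{kal} G. Kalai, Hyperconnectivity of graphs, {\sl Graphs Combin.} 1 (1985), 65--79.

\bibitem{kmm} G. Kronenberg, T. Martins and N. Morrison, Weak saturation numbers of complete bipartite graphs in the clique, {\sl J. Combin. Theory Ser. A} 178 (2021), 105357.

\bibitem{lov} L. Lov\'asz, Flats in matroids and geometric graphs, in: {\sl Combinatorial Surveys (Proc. Sixth British Combinatorial Conf.)}, Academic Press, London, 1977, 45--86.

\bibitem{mad} W. Mader, Connectivity and edge-connectivity in finite graphs, in: {\sl Surveys in Combinatorics}, London Math. Soc. Lecture Note Ser. 38, Cambridge University Press, Cambridge, 1979, 66--95.

\bibitem{mmt} M. Miralaei, A. Mohammadian and B. Tayfeh-Rezaie, The weak saturation number of $K_{2,t}$, arXiv:2211.10939.

\end{thebibliography}

\end{document}
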